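\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \crit {2^\star}
\def \eps {\varepsilon}
\def \D {\mathcal{D}}
\def \RR {\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}


\title[A sharp criterion for non-isolated blow-up]{A sharp criterion for non-isolated blow-up for perturbations of scalar curvature type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the critical equation $\Delta_gu+hu=u^{\frac{n+2}{n-2}}$, with a coercive linear part, on a compact Riemannian manifold. We prove that arbitrarily small smooth perturbations of $h$ can produce non-isolated blow-up if and only if $n\geq4$ and $h\geq\frac{n-2}{4(n-1)}R_g$ at some point. Adding almost any positive constant to $h$ is then enough. For perturbations of the scalar curvature equation, we also prescribe the blow-up point and the number of peaks, with no assumption on the Weyl tensor.
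\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Throughout, $(M,g)$ is a compact connected Riemannian manifold without boundary, of dimension $n\geq 3$. We write $\Delta_g:=-\dv_g\nabla$, $\crit:=\frac{2n}{n-2}$ and $c_n:=\frac{n-2}{4(n-1)}$, and $R_g$ is the scalar curvature. We study sequences $(u_j)_j$ of solutions to
\begin{equation}\label{eq:1}
\Delta_g u_j+h_ju_j=u_j^{\crit-1}\hbox{ in }M,
\end{equation}
where the smooth potentials $h_j$ converge. Solutions are always positive. We say that $(u_j)_j$ develops $k$ peaks at $\xi_0\in M$ if, for some $\xi_{i,j}\to\xi_0$ and $\delta_{i,j}\to0$,
$$u_j=\sum_{i=1}^k\bigg(\frac{\sqrt{n(n-2)}\,\delta_{i,j}}{\delta_{i,j}^2+d_g(\cdot,\xi_{i,j})^2}\bigg)^{\frac{n-2}{2}}+o(1)\hbox{ in }H_1^2(M).$$
A point $\xi_0$ is a blow-up point if $\sup_{B_r(\xi_0)}u_j\to+\infty$ for every $r>0$. It is isolated, in the sense of Schoen, if there are local maximum points $\xi_j\to\xi_0$ of $u_j$ such that the functions $d_g(\cdot,\xi_j)^{\frac{n-2}{2}}u_j$ are uniformly bounded near $\xi_0$. Isolation of the blow-up points is a central step in the compactness theory of the Yamabe equation, see Khuri--Marques--Schoen \cite{KMS}.

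\medskip\noindent Two obstructions to non-isolated blow-up are known. Assume that $h_j\to h_0$ in $C^2(M)$ and that $\Delta_g+h_0$ is coercive. No bound on the energy is needed in the following results, for which we also refer to Hebey \cite{Hebey}.
\begin{itemize}
\item If $n=3$, every blow-up point is isolated (Li--Zhu \cite{LiZhu}).
\item If $n\geq4$ and $h_0<c_nR_g$ in $M$, then $(u_j)_j$ is uniformly bounded (Druet \cite{DruetIMRN}).
\end{itemize}

\medskip\noindent In the opposite direction, after the examples of Druet--Hebey \cite{DH} on the sphere, Robert--V\'etois \cite{RV} constructed solutions with $k$ peaks at $\xi_0$ and $h_j\to c_nR_g$ in $C^r(M)$, for any given $k$ and $r$. They assume that $n\geq6$, that the Yamabe invariant is positive and that $\hbox{Weyl}_g(\xi_0)\neq0$. For $h_j=c_nR_g+\eps_j$ and $n\geq7$, Pistoia--Vaira \cite{PV} obtained clusters at a nondegenerate nonzero minimum of $|\hbox{Weyl}_g|$. For $h_j=\eps_j$ and $n=4,5$, Thizy--V\'etois \cite{TV} obtained clusters at a nondegenerate negative minimum of $R_g$. On the round sphere with a fixed constant potential larger than $c_nR_g$, Chen--Wei--Yan \cite{CWY} ($n\geq5$) and V\'etois--Wang \cite{VW} ($n=4$) used symmetries to construct solutions with an unbounded number of peaks.

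\medskip\noindent We show in this paper that the two obstructions above are the only ones.

\begin{theorem}\label{th:iff}
Let $h_0\in C^\infty(M)$ be such that $\Delta_g+h_0$ is coercive. The following assertions are equivalent.
\begin{itemize}
\item[(i)] There exist $h_j\to h_0$ in $C^\infty(M)$ and solutions $(u_j)_j$ to \eqref{eq:1} with a non-isolated blow-up point.
\item[(ii)] $n\geq4$, and $h_0\geq c_nR_g$ at some point of $M$.
\end{itemize}
When they hold, one can take $h_j=h_0+\eps_j$ with positive constants $\eps_j\to0$.
\end{theorem}

\noindent The existence part comes from a result in which the equation does not depend on $j$.

\begin{theorem}\label{th:fixed}
Let $n\geq4$. Let $h\in C^\infty(M)$ be such that $\Delta_g+h$ is coercive and $h>c_nR_g$ at some point of $M$. For $\lambda\geq0$, consider the equation
\begin{equation}\label{eq:lambda}
\Delta_gu+(h+\lambda)u=u^{\crit-1}\hbox{ in }M.
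\end{equation}
\begin{itemize}
\item[(a)] For every $\lambda\geq0$, the set of solutions to \eqref{eq:lambda} is unbounded in $C^0(M)$.
\item[(b)] For almost every $\lambda\geq0$, there is a sequence $(u_j)_j$ of solutions to \eqref{eq:lambda} with a non-isolated blow-up point and such that $\Vert u_j\Vert_{H_1^2}\to+\infty$.
\item[(c)] If $n\in\{4,5\}$, the conclusion of {\rm(b)} holds for every $\lambda\geq0$.
\end{itemize}
\end{theorem}

\noindent For instance, Theorem \ref{th:fixed} applies to $h=c_nR_g+\eps$, for any $\eps>0$, on every manifold of dimension $n\geq 4$ with nonnegative Yamabe invariant. We do not know whether the exceptional set in (b) is empty when $n\geq6$. The theorem does not locate the blow-up point. For perturbations of $c_nR_g$, we can prescribe both this point and the number of peaks.

\begin{theorem}\label{th:peaks}
Assume that $n\geq4$ and that the Yamabe invariant of $(M,g)$ is nonnegative. For every $\xi_0\in M$ and $k\geq1$, there exist $h_j\to c_nR_g$ in $C^\infty(M)$ and solutions $(u_j)_j$ to \eqref{eq:1} that develop $k$ peaks at $\xi_0$. This blow-up point is isolated when $k=1$ and non-isolated when $k\geq2$.
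\end{theorem}

\noindent Theorem \ref{th:peaks} contains the theorem of \cite{RV}, and both of its hypotheses are necessary. Dimension three is excluded by \cite{LiZhu}, and \eqref{eq:1} has no solution unless the first eigenvalue of $\Delta_g+h_j$ is positive. For solutions with one peak, see Esposito--Pistoia--V\'etois \cite{EPV} and Robert--V\'etois \cite{RV2}.

\medskip\noindent The proof of Theorem \ref{th:fixed} starts from a minimax level slightly above the energy of $k$ bubbles. This scheme, including the use of energies modulo the energy of a bubble, is that of Wang--Zhang \cite{WZ}. They obtain infinitely many solutions to the critical Neumann problem with a constant potential on a Euclidean domain. For that problem, Yang--Zhang \cite{YZ} obtain unbounded energies when $n\geq7$. Configurations indexed by a binary tree appear in both papers, and the underlying Borsuk--Ulam argument goes back to Gromov \cite{Gromov}. Fibers of a piecewise affine map were used by Chen--Ma \cite{CM} to prove that every coercive potential on $M$ admits a solution. The main new step here is the passage from the minimax levels to non-isolated blow-up. It combines Struwe's monotonicity trick \cite{Struwe88} with Proposition \ref{prop:zero}, and uses a truncation when $n=4,5$. Proposition \ref{prop:zero} is a variant of the necessary conditions for blow-up of Druet \cite{DruetJDG} and Robert--V\'etois \cite{RV2}. It includes the condition on the gradient, for any number of peaks.

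\section{Proofs}

From now on $n\geq4$, and $h\in C^\infty(M)$ is such that $\Delta_g+h$ is coercive. We set
$$p:=\crit-1,\qquad q:=\frac{n-2}{2},\qquad V:=h-c_nR_g.$$
Integrals are over $M$ unless otherwise stated. We endow $H_1^2(M)$ with the Hilbert norm $\Vert u\Vert^2:=\int(|\nabla u|^2+hu^2)$, and we define
$$J(u):=\frac12\Vert u\Vert^2-\frac{1}{\crit}\int u_+^{\crit},\qquad J_\lambda(u):=J(u)+\frac\lambda2\int u^2.$$

\subsection{Bubbles and the Pohozaev identity}
Let
$$U(y):=\bigg(\frac{\sqrt{n(n-2)}}{1+|y|^2}\bigg)^q,\qquad S:=\frac1n\int_{\rn}U^{\crit}.$$
By Caffarelli--Gidas--Spruck \cite{CGS}, the positive solutions to $\Delta v=v^p$ in $\rn$ are the functions $U^{\mu,y}:=\mu^{-q}U((\cdot-y)/\mu)$. By Struwe's decomposition \cite{Struwe84,DHR}, a Palais--Smale sequence for $J_\lambda$ at a level $c$ has a subsequence that converges weakly to some $u$, where $u$ is zero or solves \eqref{eq:lambda}, and
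\begin{equation}\label{struwe}
c-J_\lambda(u)\in S\mathbb Z.
\end{equation}

We fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and $r_0>0$ such that $2r_0$ is less than the injectivity radius. Given a function $Z$ on $\rn$ and an orthonormal frame at $\xi\in M$, we let
$$Z_{\delta,\xi}:=\chi(d_g(\cdot,\xi)/r_0)\,\delta^{-q}Z(\delta^{-1}\exp_\xi^{-1}(\cdot)),\qquad W_{\delta,\xi}:=U_{\delta,\xi}.$$
We set $Z^0:=qU+y\cdot\nabla U$, $Z^l:=\partial_lU$ for $1\leq l\leq n$, and $Z^{n+1}:=U$. These functions are orthogonal in $D^{1,2}(\rn)$. We let $\omega(\delta):=\delta^2$ if $n\geq5$ and $\omega(\delta):=\delta^2\ln\frac1\delta$ if $n=4$, so that $\delta^{n-2}=o(\omega(\delta))$. For $W=W_{\delta,\xi}$, the test function computations of Aubin \cite{Aubin} give
\begin{equation}\label{aubin}
\begin{gathered}
\Vert W\Vert^2=nS+O(\omega(\delta)),\qquad\int W^{\crit}=nS+O(\omega(\delta)),\\
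\int W^2=(\kappa+o(1))\omega(\delta),\qquad J(W)=S+\frac\kappa2(V(\xi)+o(1))\omega(\delta)
\end{gathered}
\end{equation}
uniformly in $\xi$ as $\delta\to0$, where $\kappa=\kappa(n)>0$.

Consider now $\sigma=\sum_{i=1}^kW_{\delta_i,\xi_i}$, where $k$ is fixed, the mutual distances of the $\xi_i$ are bounded from below, $\delta/e\leq\delta_i\leq e\delta$, and $\delta\to0$. Each bubble is $O(\delta^q)$ in $C^2$ away from its center, and
$$|(\Delta_g+h)W_{\delta,\xi}-W_{\delta,\xi}^p|\leq C\delta^q(\delta+d_g(\cdot,\xi))^{2-n}.$$
The right-hand side is $o(\sqrt{\omega(\delta)})$ in $L^{\frac{2n}{n+2}}(M)$. The interactions contribute $O(\delta^{n-2})$ to $J(\sigma)$ and $O(\delta^q)$ to $J'(\sigma)$. Hence
\begin{equation}\label{sum}
J(\sigma)=kS+\frac\kappa2\sum_{i}V(\xi_i)\omega(\delta_i)+o(\omega(\delta)),\qquad\Vert J'(\sigma)\Vert^2=o(\omega(\delta)).
\end{equation}
We denote by $N_\sigma$ the orthogonal complement of the functions $Z^l_{\delta_i,\xi_i}$, where $1\leq i\leq k$ and $0\leq l\leq n+1$.

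\begin{lemma}\label{lem:coer}
As $\delta\to0$, we have
\begin{equation}\label{gap}
p\int\sigma^{p-1}w^2\leq\Big(\frac{n}{n+4}+o(1)\Big)\Vert w\Vert^2\hbox{ for all }w\in N_\sigma.
\end{equation}
Moreover, there are $c_1,r_1>0$, depending only on $(M,g,h)$ and not on $k$, such that for small $\delta$,
$$J(\sigma+w)\geq J(\sigma)+c_1\Vert w\Vert^2-o(\omega(\delta))\hbox{ for all }w\in N_\sigma\hbox{ with }\Vert w\Vert\leq r_1.$$
\end{lemma}

\begin{proof}
Take a sequence $\delta\to0$ and unit vectors $w\in N_\sigma$. Along a subsequence, $\delta_i^qw(\exp_{\xi_i}(\delta_i\cdot))$ converges weakly on bounded sets to some $w_i\in D^{1,2}(\rn)$ orthogonal to $Z^0,\dots,Z^{n+1}$. We have $\int\sigma^{p-1}w^2\to\sum_i\int_{\rn}U^{p-1}w_i^2$, and Bessel's inequality gives $\sum_i\Vert\nabla w_i\Vert_2^2\leq1$. The spectrum of the round sphere gives $p\int_{\rn}U^{p-1}w_i^2\leq\frac{n}{n+4}\Vert\nabla w_i\Vert_2^2$, see \cite{BE}. This proves \eqref{gap}. For every $\theta>0$, the pointwise Taylor formula and the Sobolev inequality give
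$$J(\sigma+w)\geq J(\sigma)+J'(\sigma)w+\frac12\Vert w\Vert^2-\frac{p+\theta}{2}\int\sigma^{p-1}w^2-C_\theta\Vert w\Vert^{\crit},$$
where $C_\theta$ does not depend on $\sigma$. We take $\theta=\theta(n)$ small and use \eqref{sum} and \eqref{gap}.
\end{proof}

For a smooth vector field $X$, let $\D X$ be the trace-free symmetric part of $\nabla X$, and let $\Lambda_Xu:=X(u)+\frac{1}{\crit}(\dv X)u$. For $u\in C^2(M)$, let $T(u)$ be the trace-free part of
$$du\otimes du-c_n\nabla^2(u^2)+c_nu^2\,\mathrm{Ric}_g.$$
We use Schoen's Pohozaev identity \cite{Schoen} in the form
\begin{equation}\label{poho}
\int(\Delta_gu+hu)\Lambda_Xu=\int\langle\D X,T(u)\rangle-\int\Big(\frac12X(V)+\frac1nV\dv X\Big)u^2.
\end{equation}
To check it, integrate by parts to write the left-hand side as
$$\int\D X(\nabla u,\nabla u)+\int\Big(\frac{n-2}{4n}\Delta_g\dv X-\frac12X(h)-\frac1nh\dv X\Big)u^2,$$
and use the following consequence of the Bianchi identity:
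$$\dv\dv\D X-\langle\mathrm{Ric}_g,\D X\rangle=-\frac{n-1}{n}\Delta_g\dv X+\frac12X(R_g)+\frac1nR_g\dv X.$$
If $f$ is continuous and $F(t)=\int_0^tf$, we also have
\begin{equation}\label{poho2}
\int f(u)\Lambda_Xu=\int\Big(\frac{1}{\crit}uf(u)-F(u)\Big)\dv X,
\end{equation}
which vanishes when $f(t)=t_+^p$. In $\rn$, direct differentiation shows that $T(U^{\mu,y})=0$ and $T(|\cdot|^{2-n})=0$.

\begin{lemma}\label{lem:field}
Let $x\in M$.
\begin{itemize}
\item[(a)] There are smooth fields $X$, supported in any given neighborhood of $x$, with $\D X=O(d_g(\cdot,x)^2)$ and with arbitrary values of $X(x)$ and $\dv X(x)$.
\item[(b)] Let $X$ be smooth with $\D X=O(d_g(\cdot,x)^2)$, and let $\Sigma\subset B_r(x)$ be finite and nonempty, where $r\leq r_0$. There is a smooth field $X'$, equal to $X$ outside $B_{2r}(x)$, such that
$$\Vert X'-X\Vert_{C^1}\leq Cr^2\quad\hbox{and}\quad|\D X'|\leq Cd_g(\cdot,\Sigma)^2.$$
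Here $C$ depends only on $g$ and on bounds for $\Vert X\Vert_{C^3}$ and $\#\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a field $X$ and a point $x'$, let $B:=\D X$. In normal coordinates $y$ at $x'$, define
$$Y_a:=B_{ab}(0)y^b+\frac12(\partial_cB_{ab}+\partial_bB_{ac}-\partial_aB_{bc})(0)\,y^by^c.$$
Then $\D Y=B+O(|y|^2)$, $Y(0)=0$ and $\dv Y(0)=0$. Replacing $X$ by $X-\chi(4|y|/d)Y$, with $d$ small, therefore makes $\D X$ and $\nabla\D X$ vanish at $x'$. Taking $x'=x$ proves (a).

For (b), we perform this correction at the points $x'\in\Sigma\setminus\{x\}$ one after the other. We take for $d$ the distance from $x'$ to the set made of $x$ and the points already treated. By induction, $X$ is bounded in $C^3$, and $B$ and $\nabla B$ vanish on this set. Hence $|B(x')|\leq Cd^2$ and $|\nabla B(x')|\leq Cd$. The correction is then $O(1)$ in $C^3$ and $O(d^2)$ in $C^1$, and it vanishes near the previous points. Taylor's formula gives the final bound on $\D X'$.
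\end{proof}

\subsection{The minimax level}\label{sec:minimax}
We assume here that $V>0$ somewhere. We let $k=2^m$ be large and $b_k:=k^{-1/n}$. The constants $c,C>0$ do not depend on $k$.

We take a smooth triangulation of $M$, send its vertices to points in general position in $\rr^{n-2}$, and extend affinely on each simplex. This defines a continuous map $\pi:M\to\rr^{n-2}$ whose fibers meet each simplex in a subset of a $2$-plane. In particular, each fiber is covered by $k/2$ sets of diameter at most $Ck^{-1/2}$. Inside one simplex, and after an affine change of $\rr^{n-2}$, we find smooth coordinates $(x^1,\dots,x^n)$ such that $V>0$ and $\pi=(x^3,\dots,x^n)$ on the closed unit ball. We fix an orthonormal frame on this ball.

\medskip\noindent{\it The test functions.} Let $P$ be the manifold of all $a=((t_i)_i,(\xi_i)_i,\delta)$, where $t_1,\dots,t_k\in(\frac12,\frac32)$, the points $\xi_1,\dots,\xi_k\in M$ are distinct, and $0<\delta<k^{-1/2}$. We define
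$$\Gamma(a):=\Big(\sum_{i=1}^kt_i^2W_{\delta,\xi_i}^2\Big)^{1/2},\qquad A:=\{a\in P:\ \pi(\xi_1)=\dots=\pi(\xi_k)\}.$$
The map $\Gamma:P\to H_1^2(M)$ is continuous.

\begin{lemma}\label{lem:upper}
For $k$ large, $J_1\circ\Gamma\leq kS+b_k$ on $A$. For every $\alpha>0$, the set $A_\alpha:=\{a\in A:\ J_1(\Gamma(a))\geq kS+\alpha\}$ is compact.
\end{lemma}

\begin{proof}
For nonnegative Lipschitz functions, let $u\oplus v:=\sqrt{u^2+v^2}$. This operation is associative and commutative, and
\begin{multline*}
J_1(u)+J_1(v)-J_1(u\oplus v)\\
=\frac12\int\frac{|u\nabla v-v\nabla u|^2}{u^2+v^2}+\frac{1}{\crit}\int\big((u\oplus v)^{\crit}-u^{\crit}-v^{\crit}\big).
\end{multline*}
Both integrands are nonnegative, the first one being $0$ where $u=v=0$. Take $u=t_1W_{\delta,\xi_1}$ and $v=t_2W_{\delta,\xi_2}$, with $\delta$ and $d:=d_g(\xi_1,\xi_2)$ small. If $d\leq\delta$, the second integral over $B_\delta(\xi_1)$ is at least $c$. If $d\geq\delta$, consider the ball of radius $d/10$ around the midpoint of $\xi_1$ and $\xi_2$. There, $u$ and $v$ are comparable to $\delta^qd^{2-n}$, and $|\nabla\ln(u/v)|\geq c/d$. The first integral is then at least $c(\delta/d)^{n-2}$. In both cases,
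\begin{equation}\label{pair}
J_1(u\oplus v)\leq J_1(u)+J_1(v)-c\Big(\frac{\delta}{\delta+d}\Big)^{n-2}.
\end{equation}
By \eqref{aubin}, $J_1(t_iW_{\delta,\xi_i})\leq S-c(t_i-1)^2+C\omega(\delta)$. If $a\in A$, the covering property of the fibers provides $k/4$ disjoint pairs of centers at distance at most $Ck^{-1/2}$. We apply \eqref{pair} to these pairs, and then the subadditivity of $J_1$, to get
\begin{equation}\label{upper}
J_1(\Gamma(a))\leq kS+Ck\omega(\delta)-c\sum_i(t_i-1)^2-ck(\sqrt k\,\delta)^{n-2}.
\end{equation}
Assume that $J_1(\Gamma(a))\geq kS$. Then $(\sqrt k\,\delta)^{n-2}\leq C\omega(\delta)$. This gives $k\omega(\delta)\leq Ck^{-2/(n-4)}$ if $n\geq5$, and $\delta\leq e^{-ck}$ if $n=4$. Thus $k\omega(\delta)=o(b_k)$, which proves the first assertion. For $k$ large, we also get $\sqrt k\,\delta\leq\frac12$ and $|t_i-1|\leq\frac14$. The centers are at mutual distances at least $\delta$, since otherwise \eqref{pair} would give $J_1(\Gamma(a))\leq kS+b_k-c$. Finally, \eqref{upper} bounds $\delta$ from below on $A_\alpha$.
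\end{proof}

\noindent{\it The linked set.} Let $K:=(\mathbb S^{n-1})^{k-1}$. We index the components $z_v$ of $z\in K$ by the words $v$ of length less than $m$ in the letters $\pm1$. We identify $\{1,\dots,k\}$ with the set of words $i=i_1\dots i_m$ of length $m$. In the above coordinates, and for a small $\delta_0>0$, we define
$$x_i(z):=\sum_{l=1}^m4^{-l}\,i_l\,z_{i_1\dots i_{l-1}},\qquad\delta_i(z):=\delta_0\,e^{x_i(z)\cdot e_2},\qquad\sigma(z):=\sum_{i}W_{\delta_i(z),x_i(z)},$$
where $(e_l)_l$ is the canonical basis of $\rn$. We have $|x_i|\leq\frac13$, and $|x_i-x_{i'}|\geq4^{-m}$ for $i\neq i'$. The automorphism group $\mathcal G$ of the binary tree has order $2^{k-1}$ and acts on $K$. The exchange of the two branches issued from $v$ changes $z_v$ into $-z_v$ and exchanges the components carried by these branches. This action permutes the distinct points $x_i(z)$ as it permutes the leaves. Hence it is free, and it preserves $\sigma(z)$.

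The map
$$\Psi(t,\mu,y):=\Big(\int_{\rn}\nabla(tU^{\mu,y}-U)\cdot\nabla Z^l\Big)_{0\leq l\leq n+1}$$
has a nondegenerate zero at $(1,1,0)$. We fix an open neighborhood $\mathcal U$ of this point, relatively compact in $(\frac12,\frac32)\times(0,\infty)\times\rn$, whose closure contains no other zero. Let $C_0$ be such that $\Vert\cdot\Vert_{\crit}\leq C_0\Vert\cdot\Vert$ on $M$. We decrease $r_1$, independently of $k$, so that $C_0r_1<\Vert U\Vert_{\crit}$ and
\begin{equation}\label{close}
t\in[\tfrac12,\tfrac32]\hbox{ and }\Vert tU^{\mu,y}-U\Vert_{\crit}\leq C_0r_1\ \Longrightarrow\ (t,\mu,y)\in\mathcal U.
\end{equation}
We then fix $k$ so large that Lemma \ref{lem:upper} holds and $2b_k<\min(c_1r_1^2,S)$, and we set
$$\mathcal N:=\{\sigma(z)+w:\ z\in K,\ w\in N_{\sigma(z)},\ \Vert w\Vert\leq r_1\}.$$
By \eqref{sum} and Lemma \ref{lem:coer}, for each small $\delta_0$ there is $\alpha>0$ such that
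\begin{equation}\label{lower}
J(\sigma(z)+w)\geq kS+2\alpha+c_1\Vert w\Vert^2\hbox{ on }\mathcal N.
\end{equation}
Let $Q:=\Gamma(A_\alpha)$. We call admissible a continuous homotopy $(\Theta_s)_{s\in[0,1]}$ of $H_1^2(M)$ such that $\Theta_0=\mathrm{id}$ and, for all $s$,
$$\Theta_s=\mathrm{id}\hbox{ on }Q\cap\{J_1=kS+\alpha\}\quad\hbox{and}\quad J\circ\Theta_s<kS+2b_k\hbox{ on }Q.$$

\begin{proposition}\label{prop:link}
If $\delta_0$ is small enough, then $\Theta_1(Q)\cap\mathcal N\neq\emptyset$ for every admissible homotopy.
\end{proposition}

\begin{proof}
For $(a,z)\in P\times K$, let $w_s:=\Theta_s(\Gamma(a))-\sigma(z)$ and
$$\mathcal F_s(a,z):=\Big(\Big(\pi(\xi_i)-\frac1k\sum_{i'}\pi(\xi_{i'})\Big)_i,\ \big(\langle w_s,Z^l_{\delta_i(z),x_i(z)}\rangle\big)_{i,\,0\leq l\leq n+1}\Big).$$
This map takes its values in a vector space of dimension
$$(n-2)(k-1)+(n+2)k=\dim(P\times K).$$
It is equivariant for the free action of $\mathfrak S_k\times\mathcal G$ on $P\times K$, where $\mathfrak S_k$ permutes the pairs $(t_i,\xi_i)$. It thus defines a section of a vector bundle over the quotient manifold, whose rank is the dimension of the base.

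We consider the zeros $(s,a,z)$ that lie in the open set
$$\mathcal O:=\{J_1(\Gamma(a))>kS+\alpha,\ \Vert w_s\Vert<r_1\}.$$
They form a compact set. Indeed, they belong to $[0,1]\times A_\alpha\times K$, and any limit of them satisfies $\Theta_s(\Gamma(a))\in\mathcal N$. By \eqref{lower} and admissibility, neither $J_1(\Gamma(a))=kS+\alpha$ nor $\Vert w_s\Vert=r_1$ can hold at such a limit. The degree modulo $2$ of the section on the slices of $\mathcal O$ is therefore independent of $s$. It remains to show that it equals $1$ at $s=0$. By \eqref{lower}, the first inequality defining $\mathcal O$ can be ignored there.

We claim that for $\delta_0$ small, the inequality $\Vert\Gamma(a)-\sigma(z)\Vert\leq r_1$ implies that, after a unique permutation of $a$,
\begin{equation}\label{chart}
\xi_i=\exp_{x_i(z)}(\delta_i(z)y_i)\hbox{ with }(t_i,\delta/\delta_i(z),y_i)\in\mathcal U\hbox{ for all }i.
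\end{equation}
To see this, take a sequence with $\delta_0\to0$ and rescale around $x_i(z)$ at the scale $\delta_i(z)$. Then $\sigma(z)$ converges to $U$. Along a subsequence, each $W_{\delta,\xi_{i'}}$ converges almost everywhere, to some $U^{\mu,y}$ if its rescaled parameters converge, and to $0$ otherwise. By Fatou's lemma and since $C_0r_1<\Vert U\Vert_{\crit}$, at least one $i'$ gives a nonzero limit. A given $i'$ does so for at most one $i$, so the correspondence is one-to-one. Fatou's lemma and \eqref{close} then prove the claim.

We write $\delta=\delta_0e^\tau$. In the variables $(z,\tau,(t_i,y_i)_i)$, condition \eqref{chart} defines a relatively compact, $\mathcal G$-invariant open set $\Omega$ which does not depend on $\delta_0$. The centers are separated on $\overline\Omega$, so $\Vert\Gamma(a)-\sum_it_iW_{\delta,\xi_i}\Vert\to0$ there as $\delta_0\to0$. Hence $\mathcal F_0$ converges uniformly on $\overline\Omega$ to
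$$\Big(\big(\pi(x_i(z))\big)_i,\ \big(\Psi(t_i,e^{\tau-x_i(z)\cdot e_2},y_i)\big)_i\Big),$$
where we used that $\sum_ix_i(z)=0$. This limit vanishes exactly when $t_i=1$, $y_i=0$, $\tau=0$ and $x_i(z)\in\rr e_1$ for all $i$. The linear map $z\mapsto(x_i(z))_i$ is injective and acts on each coordinate separately. The last condition thus means that $z_v=\pm e_1$ for all $v$. The same argument applied to the differential shows that these zeros are nondegenerate, since a tangent vector to $\mathbb S^{n-1}$ at $\pm e_1$ which is parallel to $e_1$ vanishes. There are $2^{k-1}$ zeros, so they form a single $\mathcal G$-orbit.

For small $\delta_0$, the degree of $\mathcal F_0$ on $\Omega/\mathcal G$ is therefore $1$. The zeros of $\mathcal F_0$ in $\overline\Omega$ approach those of the limit, so they satisfy $\Vert w_0\Vert<r_1$. Together with the claim, this ends the proof.
\end{proof}

We fix such a $\delta_0$. Let $I$ be a $C^1$ functional on $H_1^2(M)$ such that $I\geq J$ everywhere and $I\leq J_1$ on $Q$. By Lemma \ref{lem:upper}, \eqref{lower} and Proposition \ref{prop:link},
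\begin{equation}\label{level}
\gamma_k(I):=\inf_{\Theta\hbox{\scriptsize\ admissible}}\ \max_{\Theta_1(Q)}I\ \in\ [kS+2\alpha,\,kS+b_k].
\end{equation}
A nearly optimal admissible homotopy remains admissible when it is followed by a deformation that does not increase $I$ and fixes $\{I\leq kS+\alpha\}$. By the quantitative deformation lemma \cite[Lemma 2.3]{Willem}, $I$ has a Palais--Smale sequence at the level $\gamma_k(I)$.

\begin{proof}[Proof of Theorem \ref{th:fixed}(a)]
Replacing $h$ by $h+\lambda$, we may assume that $\lambda=0$. By \eqref{struwe} and \eqref{level} with $I=J$, for every large $k=2^m$ there is a solution with energy in $S\mathbb Z+(0,b_k]$. Since $b_k\to0$, $J$ takes infinitely many values on the set of solutions.

Assume that this set is bounded in $C^0(M)$. By coercivity, elliptic estimates and the maximum principle, it is then compact in $C^{2,1/2}(M)$. The map $u\mapsto\Delta_gu+hu-u^p$ is real analytic and Fredholm on the positive functions of $C^{2,1/2}(M)$. By the analytic implicit function theorem, its zero set is locally the embedded image of a finite-dimensional real analytic set. It is thus locally connected by piecewise smooth arcs, along which $J$ is constant (see also Simon \cite{Simon}). Hence $J$ takes finitely many values on the set of solutions, a contradiction.
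\end{proof}

\begin{proposition}\label{prop:small}
For almost every $\lambda\geq0$, equation \eqref{eq:lambda} has a sequence of solutions that converges to $0$ in $L^2(M)$.
\end{proposition}

\begin{proof}
Adding integers to $h$, we need only consider $\lambda\in(0,1)$. The function $\gamma_k(\lambda):=\gamma_k(J_\lambda)$ is nondecreasing on $[0,1]$, and $\int_0^1\gamma_k'\leq b_k$ by \eqref{level}. Since $\sum_mb_{2^m}<\infty$, for almost every $\lambda$ all the derivatives $\gamma_k'(\lambda)$ exist and tend to $0$ as $k=2^m\to\infty$. We fix such a $\lambda$ and a large $k$. We write $\gamma:=\gamma_k(\lambda)$ and $E_\theta:=\{u:\Vert u\Vert_2^2\leq2\gamma_k'(\lambda)+\theta\}$.

Assume that $\Vert J_\lambda'\Vert\geq\theta$ on $E_{6\theta}\cap\{|J_\lambda-\gamma|\leq\theta\}$ for some $\theta>0$. The set $E_{6\theta}$ contains a uniform neighborhood of $E_{5\theta}$. The deformation lemma gives $\eps\in(0,b_k)$ and a deformation that does not increase $J_\lambda$, fixes $\{J_\lambda\leq kS+\alpha\}$, and sends $E_{5\theta}\cap\{J_\lambda\leq\gamma+\eps\}$ into $\{J_\lambda\leq\gamma-\eps\}$. For small $\tau>0$, choose an admissible $\Theta$ such that $J_{\lambda+\tau}\leq\gamma_k(\lambda+\tau)+\theta\tau$ on $\Theta_1(Q)$. Then $J_\lambda\leq\gamma+\eps$ on $\Theta_1(Q)$. Every $u\in\Theta_1(Q)$ with $J_\lambda(u)\geq\gamma-\theta\tau$ satisfies
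$$\Vert u\Vert_2^2=\frac2\tau\big(J_{\lambda+\tau}(u)-J_\lambda(u)\big)\leq2\gamma_k'(\lambda)+5\theta.$$
After the deformation, the maximum of $J_\lambda$ is less than $\gamma$, a contradiction.

Hence there is a Palais--Smale sequence at the level $\gamma$ whose weak limit $u_k$ satisfies $\Vert u_k\Vert_2^2\leq2\gamma_k'(\lambda)$. Since $\gamma\notin S\mathbb Z$, \eqref{struwe} shows that $u_k\not\equiv0$.
\end{proof}

\subsection{Blow-up analysis}\label{sec:blowup}
We say that a sequence $(u_j)_j$ \emph{clusters} if there are $x_j,y_j\in M$ such that
\begin{equation}\label{cluster}
d_g(x_j,y_j)\to0\quad\hbox{and}\quad d_g(x_j,y_j)^q\min(u_j(x_j),u_j(y_j))\to+\infty.
\end{equation}
Any point is at distance at least $d_g(x_j,y_j)/2$ from $x_j$ or from $y_j$. Hence, along a subsequence, $x_j$ converges to a non-isolated blow-up point.

For $n=4,5$ and $L>0$, let $f_L(t):=\min(t_+^p,L^{p-2}t_+^2)$. We consider positive $C^2$ solutions to $\Delta_gu_j+hu_j=f_j(u_j)$, where either $f_j(t)=t_+^p$, or $f_j=f_{L_j}$ and $\max u_j\leq2L_j$. The second case is needed only in Subsection \ref{sec:low}. In both cases $\frac12u_j^p\leq f_j(u_j)\leq u_j^p$. We assume one of the following:
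\begin{itemize}
\item[(B)] $(u_j)_j$ is bounded in $H_1^2(M)$;
\item[(N)] no subsequence of $(u_j)_j$ clusters.
\end{itemize}
We pass to subsequences freely, and constants do not depend on $j$. We first show that there are nonempty sets $\Sigma_j\subset M$ of bounded cardinality such that
\begin{equation}\label{weak}
\rho_j^qu_j\leq C,\hbox{ where }\rho_j:=d_g(\cdot,\Sigma_j).
\end{equation}

In case (B), we use that by Moser's iteration there is $\eps_0>0$ such that
\begin{equation}\label{moser}
r\leq1\hbox{ and }\int_{B_r(x)}u_j^{\crit}\leq\eps_0\ \Longrightarrow\ u_j(x)\leq Cr^{-q}.
\end{equation}
Let $r(x)$ be the largest such $r$. We select disjoint balls $B_{r(x)}(x)$ one after the other, each with the smallest possible radius. The process stops after a bounded number of steps. Every $B_{r(x)}(x)$ meets a selected ball of radius at most $r(x)$, so the set of selected centers satisfies \eqref{weak}.

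In case (N), there is $\bar r\in(0,1)$ such that $d_g(x,y)^q\min(u_j(x),u_j(y))\leq C$ whenever $d_g(x,y)\leq3\bar r$ and $j$ is large. We select points one after the other, each maximizing $u_j$ outside the balls of radius $3\bar r$ around the previous ones, until these balls cover $M$. Comparing a point with the center of the first ball that contains it gives \eqref{weak}. In this case the points of $\Sigma_j$ are at mutual distances at least $3\bar r$.

By \eqref{weak}, the Harnack inequality holds uniformly on the balls $B_{\rho_j(x)/2}(x)$. Elliptic estimates on these balls give
\begin{equation}\label{Tbound}
\rho_j^2|T(u_j)|\leq Cu_j^2.
\end{equation}
For a small $\eta>0$, fixed in the next lemma, we define the compact set of scales
$$\RR_j:=\{\rho_j(y):\ y\in M,\ \rho_j(y)^qu_j(y)\geq\eta\}.$$
The Green's function $G_x$ of $\Delta_g+h$ is comparable to $d_g(\cdot,x)^{2-n}$, and $|\nabla\ln G_x|\geq c/d_g(\cdot,x)$ near $x$, see \cite{DHR}. The Harnack inequality and Green's formula give
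\begin{equation}\label{below}
\rho_j(y)^qu_j(y)\geq\eta\ \Longrightarrow\ u_j\geq c\,\rho_j(y)^q\big(\rho_j(y)+d_g(\cdot,y)\big)^{2-n}.
\end{equation}

\begin{lemma}\label{lem:neck}
If $\eta$ is small, $0\leq\delta<\delta'\leq\infty$ and $\RR_j\cap(\delta,\delta')=\emptyset$, then
$$u_j\leq C\big(\delta^q\rho_j^{2-n}+(\delta')^{-q}\big).$$
In case {\rm(N)}, for $\delta'\leq\bar r$ and $x\in\Sigma_j$, the same holds in $\overline B_{\bar r}(x)$ when $\RR_j$ is defined with the points of this ball only.
\end{lemma}

\begin{proof}
We may assume that $\delta>0$. As in \cite{DHR}, we compare $u_j$ with powers of the Green's function. Let $\varphi>0$ be a first eigenfunction of $\Delta_g+h$, with eigenvalue $\lambda_1>0$. For $\theta\in(0,1)$, we have in $M\setminus\{x\}$
$$\frac{(\Delta_g+h)(G_x^\theta\varphi^{1-\theta})}{G_x^\theta\varphi^{1-\theta}}=(1-\theta)\lambda_1+\theta(1-\theta)\Big|\nabla\ln\frac{G_x}{\varphi}\Big|^2\geq\frac{c}{d_g(\cdot,x)^2}.$$
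Summing over $x\in\Sigma_j$, we get for each $s\in(0,n-2)$ a function $\Phi_s$, comparable to $\rho_j^{-s}$, such that $(\Delta_g+h)\Phi_s\geq c\rho_j^{-2}\Phi_s$. We fix $0<s'<q<s<n-2$ with $s'p<2$ and $sp>n$, and we let
$$\Phi:=\delta^{s-q}\Phi_s+(\delta')^{s'-q}\Phi_{s'}.$$
At a maximum point of $u_j/\Phi$ we have $u_j^{p-1}\geq c\rho_j^{-2}$. If $\eta^{p-1}<c$, this point satisfies $\rho_j\leq\delta$ or $\rho_j\geq\delta'$, and \eqref{weak} gives $u_j\leq C\Phi$ there. Hence $u_j\leq C\Phi$ everywhere. Together with \eqref{weak}, this yields
$$u_j^p\leq C\rho_j^{-qp}\Big(\min(1,\delta/\rho_j)^{(s-q)p}+\min(1,\rho_j/\delta')^{(q-s')p}\Big).$$
The first term has integral $O(\delta^q)$ and is at most $C\delta^q\rho_j^{-n}$. It thus contributes $O(\delta^q\rho_j^{2-n})$ to Green's formula. The second one contributes $O((\delta')^{-q})$, since $s'p<2<qp$.

For the local version, we maximize over the closed ball, on whose boundary $\rho_j\geq\delta'$. By \eqref{weak} and since $qp<n$, the exterior of the ball contributes $O(1)$ to Green's formula.
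\end{proof}

\begin{proposition}\label{prop:zero}
Let $(u_j)_j$ be solutions to $\Delta_gu+hu=u^p$ that satisfy {\rm(B)} or {\rm(N)} and converge to $0$ in $L^2(M)$. Then there is $\xi_0\in M$ such that $V(\xi_0)=0$ and $\nabla V(\xi_0)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:neck}, $\RR_j$ is not empty. Let $\delta_j:=\max\RR_j$. The Harnack inequality and the convergence in $L^2(M)$ give $\delta_j\to0$. By Lemma \ref{lem:neck} with $\delta'=\infty$,
\begin{equation}\label{sharp}
u_j\leq C\min\big(\rho_j^{-q},\delta_j^q\rho_j^{2-n}\big).
\end{equation}
We may assume that $\Sigma_j$ converges to a finite set $\Sigma$. By \eqref{below} and \eqref{sharp}, we may also assume that the measures $\omega(\delta_j)^{-1}u_j^2\,dv_g$ converge to a nonzero finite measure $\nu$ supported in $\Sigma$. We claim that
\begin{equation}\label{Tsmall}
\int\rho_j^2|T(u_j)|=o(\omega(\delta_j)).
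\end{equation}

Assume first that $n\geq5$, and let $\ell>1$. By \eqref{Tbound} and \eqref{sharp}, the complement of $\{\delta_j/\ell\leq\rho_j\leq\ell\delta_j\}$ contributes at most $C\delta_j^2/\ell$. For $x_j\in\Sigma_j$, the functions $\delta_j^qu_j(\exp_{x_j}(\delta_j\cdot))$ converge in $C^2_{loc}$, outside a finite set, to some $v\geq0$ such that $\Delta v=v^p$. In case (B), $v\in D^{1,2}(\rn)$, so $v$ is an entire solution. In case (N), the only possible singularity is $0$, and $v\leq C|\cdot|^{2-n}$, so the Kelvin transform of $v$ is an entire solution. In both cases, $v$ is zero or one of the $U^{\mu,y}$, and so $T(v)=0$. The remaining region therefore contributes $o(\delta_j^2)$. Letting $\ell\to\infty$ proves \eqref{Tsmall}.

Assume now that $n=4$. Take $\ell_j\to\infty$ with $\ln\ell_j=o(\ln\frac{1}{\delta_j})$. Let $\Omega_j$ be the set of points $y$ such that $\ell_j\delta_j\leq\rho_j(y)\leq1/\ell_j$ and such that $[\rho_j(y)/\ell_j,\ell_j\rho_j(y)]$ contains no distance between two points of $\Sigma_j$. By \eqref{Tbound} and \eqref{sharp}, the complement of $\Omega_j$ contributes $O(\delta_j^2\ln\ell_j)$. Let $y_j\in\Omega_j$, let $r_j:=\rho_j(y_j)$, and let $x_j\in\Sigma_j$ be closest to $y_j$. Along a subsequence, $r_j^2\delta_j^{-1}u_j(\exp_{x_j}(r_j\cdot))$ converges in $C^2_{loc}(\rr^4\setminus\{0\})$ to a harmonic function bounded by $C|\cdot|^{-2}$. This function is a multiple of $|\cdot|^{-2}$, for which $T=0$. Hence $\rho_j^2|T(u_j)|=o(\delta_j^2\rho_j^{-4})$ uniformly in $\Omega_j$, and \eqref{Tsmall} follows by integration.

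Let $\xi_0$ be an atom of $\nu$. Let $X$ be a field given by Lemma \ref{lem:field}(a) at $\xi_0$, whose support contains no other point of $\Sigma$. We apply Lemma \ref{lem:field}(b) to the points of $\Sigma_j$ that converge to $\xi_0$. This gives fields $X_j\to X$ in $C^1$ with $|\D X_j|\leq C\rho_j^2$. We write \eqref{poho} and \eqref{poho2} for $u_j$ and $X_j$, divide by $\omega(\delta_j)$, and use \eqref{Tsmall}. In the limit,
$$\frac12X(V)(\xi_0)+\frac1nV(\xi_0)\dv X(\xi_0)=0.$$
Since $X(\xi_0)$ and $\dv X(\xi_0)$ are arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}(b)]
By Sard's theorem and Proposition \ref{prop:small}, for almost every $\lambda\geq0$, zero is a regular value of $V+\lambda$ and \eqref{eq:lambda} has solutions $u_j\to0$ in $L^2(M)$. We apply Proposition \ref{prop:zero} with $h+\lambda$ in place of $h$. It shows that no subsequence satisfies (B) or (N). Hence $\Vert u_j\Vert\to+\infty$, and a subsequence clusters.
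\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
The results of Li--Zhu and Druet stated in the introduction show that (i) implies (ii). Assume (ii). Then $h_0+\eps$ satisfies the hypotheses of Theorem \ref{th:fixed} for every $\eps>0$. By the previous proof, there are $\eps_j\to0^+$ such that each potential $h_0+\eps_j$ admits a clustering sequence of solutions. From the $j$-th sequence we take one term for which the first quantity in \eqref{cluster} is less than $1/j$ and the second one is larger than $j$. The resulting sequence clusters, which proves (i).
\end{proof}

\subsection{Dimensions four and five}\label{sec:low}
Here $n\in\{4,5\}$, so that $2<p\leq3$. Let $F_L(t):=\int_0^tf_L$. For $t>0$, the ratio $f_L(t)/t^2$ is nondecreasing and the ratio $f_L(t)/t^p$ is nonincreasing. Hence
\begin{equation}\label{sign}
3F_L(t)\leq tf_L(t)\leq\crit F_L(t),
\end{equation}
and the second inequality is strict exactly when $t>L$.

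\begin{lemma}\label{lem:low}
In the setting of Subsection \ref{sec:blowup}, there are no $\delta_j\in\RR_j$ and $\delta_j'\in(0,1]$ such that
$$\delta_j/\delta_j'\to0,\qquad\RR_j\cap(\delta_j,\delta_j')=\emptyset,\qquad u_j\geq c(\delta_j')^{-q}\hbox{ in }B_{\delta_j'}(x_j),$$
where $x_j\in\Sigma_j$ is closest to a point at which $\rho_j=\delta_j$ and $\rho_j^qu_j\geq\eta$. The same holds in the local setting of Lemma \ref{lem:neck}.
\end{lemma}

\begin{proof}
Assume the contrary, and let $\eps_j:=\delta_j/\delta_j'$ and $R_j:=(\delta_j\delta_j')^{1/2}$. By Lemma \ref{lem:neck}, the functions $(\delta_j')^qu_j(\exp_{x_j}(R_j\cdot))$ converge in $C^2_{loc}$, outside a finite set, to a nonnegative harmonic function $v$. By the theorems of B\^ocher and Liouville,
$$v=b+\sum_ia_i|\cdot-y_i|^{2-n}\hbox{ with }a_i\geq0.$$
The lower bound on $u_j$ gives $b>0$, and \eqref{below} gives $a:=\sum_ia_i>0$. Let $Y(y):=\chi(|y|/\ell)y$, with $\ell$ large. With $r=|y|$, the tensor $\D Y$ is the trace-free part of $\frac r\ell\chi'(\frac r\ell)\,dr\otimes dr$, and
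$$T(v)(\partial_r,\partial_r)=-2c_n(n-1)(n-2)ab\,r^{-n}+O(r^{-n-1})\hbox{ as }r\to\infty.$$
We can thus fix $\ell$ so large that $\int_{\ell<|y|<2\ell}\langle\D Y,T(v)\rangle>0$. We also require that all the points of $\Sigma_j$ at distance $O(R_j)$ from $x_j$ lie in $B_{\ell R_j/2}(x_j)$.

We apply Lemma \ref{lem:field}(b) to these points and to the field $\frac12\nabla d_g(\cdot,x_j)^2$, cut off at a fixed distance from $x_j$. We multiply the result by $\chi(d_g(\cdot,x_j)/(\ell R_j))$ and call it $X_j$. In $B_{\ell R_j}(x_j)$, we have $\dv X_j>0$ and $|\D X_j|\leq C\rho_j^2$. In the rest of the support of $X_j$, we have $u_j=O((\delta_j')^{-q})=o(\max u_j)$, so the truncation is not active there. By \eqref{poho2} and \eqref{sign}, the left-hand side of \eqref{poho} is therefore nonpositive. By the choice of $\ell$, the annulus $B_{2\ell R_j}(x_j)\setminus B_{\ell R_j}(x_j)$ contributes at least $c(\delta_j')^{-2q}R_j^{n-2}=c\eps_j^q$ to $\int\langle\D X_j,T(u_j)\rangle$. Using \eqref{Tbound}, then \eqref{weak} and Lemma \ref{lem:neck}, we obtain
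$$\eps_j^q\leq C\int_{B_{2\ell R_j}(x_j)}u_j^2\leq C\big(\omega(\eps_j)+\eps_j^qR_j^2\big).$$
This is impossible, since $q<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}(c)]
We may assume that $\lambda=0$.

\smallskip\noindent{\it Step 1: for every large $k=2^m$, there is a solution with energy in $(kS,kS+b_k]$.} Let $I_L(u):=\frac12\Vert u\Vert^2-\int F_L(u)$. Then $I_L\geq J$, and $I_L=J$ on $Q$ for large $L$. By \eqref{sign} and since $f_L$ is subcritical, $I_L$ satisfies the Palais--Smale condition. Take $L_j\to\infty$. By \eqref{level}, $I_{L_j}$ has a positive critical point $u_j$ with a level in $[kS+2\alpha,kS+b_k]$. By \eqref{sign}, $(u_j)_j$ is bounded in $H_1^2(M)$.

Let $m_j:=\max u_j=u_j(z_j)$. We claim that $\limsup m_j/L_j\leq1$. If not, we may assume that $m_j/L_j\to\beta\in(1,\infty]$. Let $r_j^2:=m_j/f_{L_j}(m_j)$. Then $m_j^{-1}u_j(\exp_{z_j}(r_j\cdot))$ converges to a solution to $\Delta v=f(v)$ in $\rn$ with $v(0)=1$. Here $f(t)=\min(\beta^{p-2}t^p,t^2)$, which is $t^2$ if $\beta=\infty$. Since $m_j^2r_j^{n-2}\geq1$, we have $v\in D^{1,2}(\rn)$ and $vf(v)\in L^1(\rn)$. The Euclidean Pohozaev identity gives $\int_{\rn}(\crit F(v)-vf(v))=0$. The integrand is nonnegative, and it is positive near $0$. This contradiction proves the claim.

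It follows that $f_{L_j}(u_j)=(1+o(1))u_j^p$ uniformly, so $(u_j)_j$ is a Palais--Smale sequence for $J$ at a level outside $S\mathbb Z$. By \eqref{struwe}, its weak limit $u_0$ is a smooth positive solution. Green's formula then gives $u_j\geq c>0$ in $M$. We are in case (B), and $u_j\to u_0$ locally uniformly away from the limit of $\Sigma_j$. Fix $\delta'\in(0,1)$ with $(\delta')^q\max u_0<\eta$. If $\RR_j\cap(0,\delta']$ were nonempty for infinitely many $j$, its largest element would tend to $0$, contradicting Lemma \ref{lem:low}. Lemma \ref{lem:neck} with $\delta=0$ now shows that $(u_j)_j$ is uniformly bounded. For large $j$ we have $u_j\leq L_j$, and $u_j$ is the required solution.

\smallskip\noindent{\it Step 2: conclusion.} Step 1 gives solutions with $\Vert u_j\Vert\to+\infty$. Assume that they satisfy (N). For $x_j\in\Sigma_j$, we work in $\overline B_{\bar r}(x_j)$ with the local set $\RR_j$. If $\RR_j$ is empty, or if $r_j:=\min\RR_j$ stays away from $0$, then $u_j$ is bounded in this ball by Lemma \ref{lem:neck}.

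If $r_j\to0$, the same lemma gives $u_j\leq Cr_j^{-q}$ in the ball. Thus $r_j^qu_j(\exp_{x_j}(r_j\cdot))$ converges in $C^2_{loc}(\rn)$ to some $U^{\mu,y}$. Hence there are $C_1>1$ and $\ell_j\to\infty$ such that $\RR_j\cap[C_1r_j,\ell_jr_j]=\emptyset$. Suppose that $\RR_j$ has an element larger than $\ell_jr_j$. By \eqref{below}, the two elements of $\RR_j$ on either side of this gap then contradict Lemma \ref{lem:low}. Therefore $\RR_j\subset[r_j,C_1r_j]$, and Lemma \ref{lem:neck} gives
$$u_j\leq C\big(1+r_j^q(r_j+\rho_j)^{2-n}\big)\hbox{ in }B_{\bar r}(x_j).$$
In all cases, $u_j$ is bounded in $L^{\crit}(B_{\bar r}(x_j))$. By \eqref{weak}, it is then bounded in $L^{\crit}(M)$, hence in $H_1^2(M)$. This is a contradiction, so a subsequence clusters.
\end{proof}

\subsection{Proof of Theorem \ref{th:peaks}}
Let $\psi\geq0$ be smooth, not identically zero, and equal to $0$ near $\xi_0$. Given $\eps>0$, we take $h:=c_nR_g+\eps\psi$, so that $\Delta_g+h$ is coercive. We fix distinct points $\xi_1,\dots,\xi_k\in B_\eps(\xi_0)$ near which $\psi=0$, and we let $\sigma:=\sum_iW_{\delta,\xi_i}$ with $\delta\to0$. We keep the centers and the scale fixed, and we solve the reduced equations by adjusting the potential. As in Peng--Wang--Yan \cite{PWY}, these equations are replaced by Pohozaev identities.

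The index $\beta=(i,l)$ runs over $1\leq i\leq k$ and $0\leq l\leq n$. We choose smooth fields $X_\beta$ and functions $\psi_\beta$, supported in small disjoint balls around the $\xi_i$, as follows. In normal coordinates $y$ near $\xi_i$, we take $X_{i,0}=y$, $\psi_{i,0}=1$, and $\psi_{i,l}=2y^l$ for $l\geq1$. For $l\geq1$, the field $X_{i,l}$ is given by Lemma \ref{lem:field}(a), with $X_{i,l}(\xi_i)=\partial_l$ and $\dv X_{i,l}(\xi_i)=0$. For $a=(a_\beta)_\beta$, we set $h_a:=h+\sum_\beta a_\beta\psi_\beta$ and $V_a:=h_a-c_nR_g$. Then
\begin{equation}\label{dual}
\D X_\beta=O(d_g(\cdot,\xi_i)^2),\qquad\Big(\frac12X_\beta(V_a)+\frac1nV_a\dv X_\beta\Big)(\xi_i)=a_\beta.
\end{equation}

Let $E$ be the span of the functions $Z_\beta:=Z^l_{\delta,\xi_i}$. We have $J''(\sigma)W_{\delta,\xi_i}=(1-p)W_{\delta,\xi_i}+o(1)$ in $H_1^2(M)$, and the bubbles are asymptotically orthogonal to $E$. Together with \eqref{gap}, this shows that the form $J''(\sigma)$ is uniformly invertible on $E^\perp$. The same is true with $h_a$ in place of $h$ when $|a|\leq\theta$, where $\theta>0$ is small and fixed. Estimate \eqref{sum} holds for $h_a$, uniformly in $a$. The contraction principle thus gives $\phi\in E^\perp$, continuous in $a$, such that $\Vert\phi\Vert^2=o(\omega(\delta))$ and such that $u:=\sigma+\phi$ solves
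\begin{equation}\label{LS}
\Delta_gu+h_au-u_+^p=\sum_\beta\mu_\beta\zeta_\beta,\qquad\zeta_\beta:=(\Delta_g+h)Z_\beta,
\end{equation}
for some real numbers $\mu_\beta$. By elliptic regularity, $u\in C^2(M)$. We define
$$B_\beta(a):=\int(\Delta_gu+h_au-u_+^p)\Lambda_{X_\beta}u.$$

By \eqref{poho2}, $B_\beta(a)$ is the right-hand side of \eqref{poho} for $X_\beta$ and $V_a$. This is a quadratic form $\int(\D X_\beta(\nabla u,\nabla u)+bu^2)$, where $b$ is bounded and vanishes outside the support of $X_\beta$. On this support, $u$ differs from $W:=W_{\delta,\xi_i}$ by $o(\sqrt{\omega(\delta)})$ in $H_1^2$. With $r:=d_g(\cdot,\xi_i)$, we have $\int(r^2|\nabla W|^2+W^2)=O(\omega(\delta))$. By \eqref{dual}, replacing $u$ by $W$ therefore changes the form by $o(\omega(\delta))$. Since $\nabla^2(r^2)=2g+O(r^2)$, we have $|T(W)|\leq CW^2$ near $\xi_i$. Thus
$$\int\langle\D X_\beta,T(W)\rangle=O\Big(\int r^2W^2\Big)=o(\omega(\delta)).$$
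It follows from \eqref{aubin} and \eqref{dual} that
$$B_\beta(a)=-\kappa\,\omega(\delta)\,(a_\beta+o(1))$$
uniformly for $|a|\leq\theta$. By Brouwer's theorem, for small $\delta$ there is $a$ with $|a|\leq\theta$ such that all the $B_\beta(a)$ vanish.

We claim that all the $\mu_\beta$ then vanish. Let $\hat X_{i,0}:=X_{i,0}$ and $\hat X_{i,l}:=\delta X_{i,l}$ for $l\geq1$. Then $\Lambda_{\hat X_\beta}\sigma=Z_\beta+o(1)$ in $H_1^2(M)$. For every $\beta'=(i',l')$, we have $|\hat X_\beta|\leq C(\delta+d_g(\cdot,\xi_{i'}))$, and the explicit form of $Z_{\beta'}$ gives
$$\Vert(\delta+d_g(\cdot,\xi_{i'}))\zeta_{\beta'}\Vert_2+\Vert\zeta_{\beta'}\Vert_{\frac{2n}{n+2}}\leq C.$$
Hence $\int\zeta_{\beta'}\Lambda_{\hat X_\beta}\phi=O(\Vert\phi\Vert)$, and so $\int\zeta_{\beta'}\Lambda_{\hat X_\beta}u=\langle Z_{\beta'},Z_\beta\rangle+o(1)$. This matrix converges to an invertible diagonal matrix. Testing \eqref{LS} against the functions $\Lambda_{\hat X_\beta}u$ proves the claim. By coercivity and the strong maximum principle, $u$ is a smooth positive solution to $\Delta_gu+h_au=u^p$.

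We now take $\eps=1/j$, with centers $\xi_{i,j}$. We next choose $\theta$ so small that $\Vert h_a-h\Vert_{C^j}\leq1/j$ for $|a|\leq\theta$. We finally choose $\delta=\delta_j\leq1/j$ so small that $\Vert\phi\Vert_{H_1^2}\leq1/j$ and $j\delta_j\leq d_g(\xi_{i,j},\xi_{i',j})$ for $i\neq i'$. This gives $h_j\to c_nR_g$ in $C^\infty(M)$ and solutions $u_j$ that develop $k$ peaks at $\xi_0$.

Since $\phi\to0$ in $L^{\crit}(M)$, each ball $B_{\delta_j}(\xi_{i,j})$ contains a point where $u_j\geq c\delta_j^{-q}$. If $k\geq2$, then \eqref{cluster} holds and $\xi_0$ is non-isolated. If $k=1$, we apply \eqref{moser} on balls of radius $c(\delta_j+d_g(x,\xi_{1,j}))$ around $x$, with $c$ small. This gives $u_j\leq C(\delta_j+d_g(\cdot,\xi_{1,j}))^{-q}$. The maximum of $u_j$ is then attained at distance $O(\delta_j)$ from $\xi_{1,j}$, and $\xi_0$ is isolated. This proves Theorem \ref{th:peaks}.\qed

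\end{document}
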